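\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Isom}{Isom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Compactifying actions on products of $\CAT(-1)$ spaces]{Compactifying actions on products of $\CAT(-1)$ spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Garc\'ia and Porti: the diagonal action on $X\times X$ of an infinite quasi-convex group of isometries of a proper $\CAT(-1)$ space $X$ is compactified by a largest domain of discontinuity in the horofunction boundary of the maximum metric. The same argument compactifies the product action of any two quasi-convex representations of a hyperbolic group.
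\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a quasi-convex group of isometries of a proper $\CAT(-1)$ space $X$. Removing the limit set from the visual compactification of $X$ leaves an open set on which $\Gamma$ acts properly discontinuously and with compact quotient \cite{Coornaert,Swenson}. For the diagonal action on $X\times X$, the visual boundary may contain no domain of discontinuity at all. Garc\'ia and Porti \cite{GP} found that the right boundary to use is $\partial_\infty^{\max}(X\times X)$, the horofunction boundary of the maximum metric. The aim of this note is to give a short proof of their main theorem, which we state with an explicit description of the domain.

\begin{theorem}[{\cite[Theorem~1.1]{GP}}]\label{thm:diagonal}
Let $\Gamma$ be an infinite quasi-convex group of isometries of a proper $\CAT(-1)$ space $X$, acting diagonally on $X\times X$. Let $\Omega_\Gamma^{\max}\subset\partial_\infty^{\max}(X\times X)$ be the set of horofunctions that are bounded below on an orbit. Then $\Omega_\Gamma^{\max}$ is open in $\partial_\infty^{\max}(X\times X)$, and:
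\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ acts properly discontinuously and cocompactly on $X\times X\cup\Omega_\Gamma^{\max}$.
\item Every open subset of $\partial_\infty^{\max}(X\times X)$ on which $\Gamma$ acts properly discontinuously is contained in $\Omega_\Gamma^{\max}$.
\end{enumerate}
\end{theorem}

The case of a cocompact group is due to Garc\'ia \cite{Garcia}. The proof in \cite{GP} identifies the boundary with a join, and an open part of it with the space of parameterized geodesics of $X$. It then shows, case by case and building on \cite{Garcia}, that the midpoint map extends continuously to the compactification. Finally it pulls back the theorems of Coornaert and Swenson through this map.

None of these steps is needed here. We use one elementary consequence of the thinness of triangles: if a sequence tends to an ideal point $\xi$ and its terms lie in horoballs of bounded level, then the centers of these horoballs also tend to $\xi$ (Lemma~\ref{lem:centers}). Applied to both terms of a maximum of two Busemann functions, this gives a finiteness statement from which (a) follows at once. The same lemma shows that the points outside the domain are recurrent, which gives (b).

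Several ideas are borrowed. Davalo and Riestenberg \cite{DR} treat certain Anosov subgroups acting on symmetric spaces with Finsler metrics, in the line of Kapovich and Leeb \cite{KL}. They characterize their domain of discontinuity as the set of horofunctions bounded below on an orbit, show that these are locally uniformly proper on the orbit, and use a Dirichlet domain in the horofunction compactification. Our proof of (a) follows this scheme, and Proposition~\ref{prop:finite} is the counterpart of their uniform properness. Their theorems concern symmetric spaces and do not apply to a general $X$; our contribution is to carry out the scheme directly from Lemma~\ref{lem:centers} and to add maximality. The formula for horofunctions in Lemma~\ref{lem:formula} is known, see \cite{Garcia,GP} and \cite[Theorem~2.3]{Lemmens}, where the case of two general factors is attributed to Walsh. Lemma~\ref{lem:recurrent} is a classical property of convergence actions. We prove all these lemmas, so that Theorem~\ref{thm:diagonal} rests only on the textbook facts recalled in Section~\ref{sec:prelim}.

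\medskip

The proof of (a) never compares the two factors, so it also applies to product actions.

\begin{theorem}\label{thm:product}
Let $\Gamma$ be an infinite hyperbolic group and, for $i=1,2$, let $\rho_i\colon\Gamma\to\Isom(X_i)$ be a quasi-convex representation, with $X_i$ a proper $\CAT(-1)$ space. The horofunctions that are bounded below on an orbit of $\rho_1\times\rho_2$ form an open set $\Omega_\Gamma^{\max}\subset\partial_\infty^{\max}(X_1\times X_2)$, and $\Gamma$ acts properly discontinuously and cocompactly on $X_1\times X_2\cup\Omega_\Gamma^{\max}$.
\end{theorem}

In \cite[Theorem~1.3]{GP} such a domain is obtained under two further hypotheses: the representations are cocompact, and they have the same translation lengths.

\section{Preliminaries}\label{sec:prelim}

An action of $\Gamma$ is \emph{properly discontinuous} if $\{\gamma\in\Gamma\mid K\cap\gamma K\neq\emptyset\}$ is finite for every compact set $K$. It is \emph{cocompact} if the translates of some compact set cover the space. Spaces of continuous functions $C(\cdot)$ carry the topology of uniform convergence on compact sets.

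Let $X$ be a proper $\CAT(-1)$ space with base point $o$, and let $\overline X=X\cup\partial_\infty X$ be its visual compactification. We use the following facts from \cite[Chapters II.8 and III.H.1]{BH}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The space $\overline X$ is compact and metrizable, and isometries of $X$ extend to homeomorphisms of $\overline X$. If $x_n\in X$ tends to $\xi\in\partial_\infty X$, then the segments $[o,x_n]$ converge pointwise to the ray $[o,\xi)$.
\item\label{F2} The map $x\mapsto\beta_x=d(x,\cdot)-d(x,o)$ extends to a continuous map $\overline X\to C(X)$. For $\xi\in\partial_\infty X$, $\beta_\xi$ is the Busemann function of the ray $[o,\xi)$, on which it equals $-d(o,\cdot)$. Every $\beta_x$ is $1$-Lipschitz and vanishes at $o$.
\item\label{F3} Write $(x|z)_o=\frac12\bigl(d(x,o)+d(z,o)-d(x,z)\bigr)$. There is a constant $\delta$ such that, for $x,z\in X$ and $0\le r\le(x|z)_o$, the points of $[o,x]$ and $[o,z]$ at distance $r$ from $o$ are within $\delta$ of each other.
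\end{enumerate}
For an isometry $\gamma$ we have
\begin{equation}\label{eq:cocycle}
\beta_{\gamma x}(z)=\beta_x(\gamma^{-1}z)-\beta_x(\gamma^{-1}o).
\end{equation}
This is clear for $x\in X$, and holds for $x\in\overline X$ by continuity.

\begin{lemma}\label{lem:centers}
Let $z_n\in X$ tend to $\xi\in\partial_\infty X$, and let $x_n\in\overline X$. If $\beta_{x_n}(z_n)$ is bounded above, then $x_n\to\xi$.
\end{lemma}

\begin{proof}
By \ref{F2}, after moving each $x_n$ by less than $1/n$ in a metric on $\overline X$, we may assume that $x_n\in X$. Then
\[
2d(o,x_n)\ \ge\ 2(x_n|z_n)_o\ =\ d(o,z_n)-\beta_{x_n}(z_n)\ \longrightarrow\ +\infty .
\]
So any accumulation point $\eta$ of $(x_n)$ is ideal. By \ref{F1} and \ref{F3}, the rays $[o,\eta)$ and $[o,\xi)$ stay within $\delta$ of each other, hence $\eta=\xi$.
\end{proof}

A group $\Gamma<\Isom(X)$ is \emph{quasi-convex} if it acts properly discontinuously on $X$ and, for some $\kappa$, all segments with endpoints in $\Gamma o$ lie within distance $\kappa$ of $\Gamma o$. Let $\Gamma$ be such a group, and assume that it is infinite. Its \emph{limit set} is the compact set $\Lambda_\Gamma=\overline{\Gamma o}\cap\partial_\infty X$. Any sequence of distinct elements $\gamma_n\in\Gamma$ has a subsequence along which $\gamma_no$ tends to a point of $\Lambda_\Gamma$.

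\begin{lemma}\label{lem:unbounded}
If $\xi\in\Lambda_\Gamma$, then $\beta_\xi$ is not bounded below on $\Gamma o$.
\end{lemma}

\begin{proof}
The ray $[o,\xi)$ is a limit of segments $[o,\gamma_no]$, so it lies within $\kappa$ of $\Gamma o$. The function $\beta_\xi$ is $1$-Lipschitz and tends to $-\infty$ along this ray.
\end{proof}

\begin{lemma}\label{lem:recurrent}
If $\xi\in\Lambda_\Gamma$, then $\gamma_n\xi\to\xi$ for some distinct elements $\gamma_n\in\Gamma$.
\end{lemma}

\begin{proof}
Choose distinct $g_n\in\Gamma$ with $g_no\to\xi$ and $g_n^{-1}o\to\eta\in\partial_\infty X$. If $\Gamma$ fixes $\xi$, take $\gamma_n=g_n$. Otherwise some point $\zeta=g\xi$ of the orbit of $\xi$ differs from $\eta$. By Lemma~\ref{lem:centers}, $\beta_\zeta(g_n^{-1}o)$ is not bounded above. So by \eqref{eq:cocycle}, along a subsequence,
\[
\beta_{g_n\zeta}(g_no)=-\beta_\zeta(g_n^{-1}o)\le 0 .
\]
Lemma~\ref{lem:centers} now gives $g_n\zeta\to\xi$, and we take $\gamma_n=g_ng$.
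\end{proof}

\section{The max compactification}\label{sec:max}

Let $(X_1,d_1)$ and $(X_2,d_2)$ be proper $\CAT(-1)$ spaces with base points $o_1$ and $o_2$. Put $O=(o_1,o_2)$, and give $X_1\times X_2$ the metric $d_{\max}=\max\{d_1,d_2\}$. We identify each $P\in X_1\times X_2$ with the function $d_{\max}(P,\cdot)-d_{\max}(P,O)$. The \emph{horofunction compactification}
\[
Z=\overline{X_1\times X_2}^{\max}=X_1\times X_2\cup\partial_\infty^{\max}(X_1\times X_2)
\]
is the closure of the set of these functions in $C(X_1\times X_2)$. Its elements are $1$-Lipschitz and vanish at $O$. An isometry $\gamma$ extends to the homeomorphism of $Z$ given by
\begin{equation}\label{eq:action}
(\gamma h)(P)=h(\gamma^{-1}P)-h(\gamma^{-1}O).
\end{equation}

Consider the compact arc $I=\{(s,t)\in[0,+\infty]^2\mid\min\{s,t\}=0\}$. For $x\in\overline X_1$, $y\in\overline X_2$ and $(s,t)\in I$, define
\[
h^{s,t}_{x,y}(z,w)=\max\{\beta_x(z)-s,\ \beta_y(w)-t\}.
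\]
This function does not depend on $x$ when $s=+\infty$, nor on $y$ when $t=+\infty$.

\begin{lemma}\label{lem:formula}
The map $(x,y,s,t)\mapsto h^{s,t}_{x,y}$ from $\overline X_1\times\overline X_2\times I$ to $C(X_1\times X_2)$ is continuous, and its image contains $Z$. In particular $Z$ is compact.
\end{lemma}

\begin{proof}
On the ball of radius $R$ about $O$ we have $|\beta_x|,|\beta_y|\le R$, so there $h^{s,t}_{x,y}$ is unchanged if $s$ and $t$ are truncated at $2R$. Continuity thus follows from \ref{F2}, and the image is compact. The image contains every point $P=(x,y)$ of $X_1\times X_2$: take $s=d_{\max}(P,O)-d_1(x,o_1)$ and $t=d_{\max}(P,O)-d_2(y,o_2)$. Hence it contains $Z$.
\end{proof}

\section{Diagonal actions}\label{sec:diagonal}

In this section $X_1=X_2=X$, $O=(o,o)$, and $\Gamma<\Isom(X)$ is an infinite quasi-convex group acting diagonally. The set to be removed from $Z$ is
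\[
L=Z\cap\{h^{s,t}_{\xi,\xi}\mid\xi\in\Lambda_\Gamma,\ (s,t)\in I\}.
\]
It is compact by Lemma~\ref{lem:formula}.

\subsection{Horofunctions along an orbit}

\begin{proposition}\label{prop:finite}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item No $h\in L$ is bounded below on $\Gamma O$.
\item For every compact set $K\subset Z\setminus L$, the following set is finite:
\[
F_K=\{\gamma\in\Gamma\mid h(\gamma O)\le0\text{ for some }h\in K\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $h^{s,t}_{\xi,\xi}(\gamma O)=\beta_\xi(\gamma o)$, assertion (i) is Lemma~\ref{lem:unbounded}.

If (ii) fails, there are distinct $\gamma_n\in\Gamma$ and functions $h^{s_n,t_n}_{x_n,y_n}\in K$ with
\[
\beta_{x_n}(\gamma_no)\le s_n\qquad\text{and}\qquad\beta_{y_n}(\gamma_no)\le t_n .
\]
Pass to a subsequence so that $\gamma_no\to\xi\in\Lambda_\Gamma$ and $(x_n,y_n,s_n,t_n)\to(x,y,s,t)$. Then $h=h^{s,t}_{x,y}$ lies in $K$. If $s$ is finite, Lemma~\ref{lem:centers} gives $x=\xi$. If $s$ is infinite, we may replace $x$ by $\xi$ without changing $h$. The same applies to $y$. Thus $h=h^{s,t}_{\xi,\xi}\in L$, a contradiction.
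\end{proof}

\subsection{The ideal domain $\Omega_\Gamma^{\max}$}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
By Proposition~\ref{prop:finite}(ii) with $K=\{h\}$, every $h\in Z\setminus L$ attains a minimum on $\Gamma O$. Together with (i), this shows that the open set $Z\setminus L$ consists exactly of the functions in $Z$ that are bounded below on $\Gamma O$, or equivalently on any orbit. So it is invariant, it contains $X\times X$, and
\[
Z\setminus L=X\times X\cup\Omega_\Gamma^{\max}.
\]
In particular $\Omega_\Gamma^{\max}$ is open in the boundary.

\emph{Proper discontinuity.} Let $K\subset Z\setminus L$ be compact, and suppose that $h\in K\cap\gamma K$. Both $h$ and $\gamma^{-1}h$ lie in $K$, and by \eqref{eq:action}
\[
h(\gamma O)+(\gamma^{-1}h)(\gamma^{-1}O)=0 .
\]
One of the two terms is nonpositive, so $\gamma$ belongs to the finite set $F_K\cup F_K^{-1}$.

\emph{Cocompactness.} The Dirichlet domain
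\[
D=\{h\in Z\mid h(\gamma O)\ge0\text{ for all }\gamma\in\Gamma\}
\]
is closed in $Z$, hence compact, and it is contained in $Z\setminus L$. Any $h\in Z\setminus L$ attains its minimum on the orbit at some point $\gamma O$, and then $\gamma^{-1}h\in D$ by \eqref{eq:action}. This proves (a).

\emph{Maximality.} Suppose that an open set $A\subset\partial_\infty^{\max}(X\times X)$ contains a point $h=h^{s,t}_{\xi,\xi}$ of $L$. Take $\gamma_n$ as in Lemma~\ref{lem:recurrent}. By \eqref{eq:cocycle}, \eqref{eq:action} and Lemma~\ref{lem:formula},
\[
\gamma_nh=h^{s,t}_{\gamma_n\xi,\gamma_n\xi}\longrightarrow h .
\]
After discarding finitely many terms, $K=\{h\}\cup\{\gamma_nh\}_n$ is a compact subset of $A$, and it meets $\gamma_nK$ for every $n$. So the action on $A$ is not properly discontinuous. This proves (b).
\end{proof}

\section{Product actions}

Let $\Gamma$ be an infinite hyperbolic group with a word metric. A representation $\rho_i\colon\Gamma\to\Isom(X_i)$ is \emph{quasi-convex} if it has finite kernel and quasi-convex image. For this section we need the following standard facts, see \cite{Bourdon} and \cite[Chapter~III.H]{BH}. The orbit map $\gamma\mapsto\rho_i(\gamma)o_i$ is a quasi-isometric embedding. It extends continuously to the compact space $\Gamma\cup\partial_\infty\Gamma$, by a map $f_i\colon\partial_\infty\Gamma\to\partial_\infty X_i$. It sends any geodesic ray of $\Gamma$ with endpoint $\omega$ into a bounded neighborhood of $[o_i,f_i(\omega))$.

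\begin{proof}[Proof of Theorem~\ref{thm:product}]
Write $\gamma O=(\rho_1(\gamma)o_1,\rho_2(\gamma)o_2)$, and consider the compact set
\[
L=Z\cap\{h^{s,t}_{f_1(\omega),f_2(\omega)}\mid\omega\in\partial_\infty\Gamma,\ (s,t)\in I\}.
\]
The proof of Theorem~\ref{thm:diagonal}, apart from maximality, used only the compactness of $L$ and Proposition~\ref{prop:finite}. So it suffices to check that proposition for this $L$.

For (i), let $(\gamma_n)$ be a geodesic ray of $\Gamma$ with endpoint $\omega$. The points $\rho_i(\gamma_n)o_i$ go to infinity at bounded distance from $[o_i,f_i(\omega))$, so $\beta_{f_i(\omega)}(\rho_i(\gamma_n)o_i)\to-\infty$ for $i=1,2$. Hence $h^{s,t}_{f_1(\omega),f_2(\omega)}(\gamma_nO)\to-\infty$.

For (ii), argue as before, choosing the subsequence so that $\gamma_n$ tends to some $\omega\in\partial_\infty\Gamma$. Lemma~\ref{lem:centers} in $X_1$ gives $x=f_1(\omega)$ if $s$ is finite, and in $X_2$ it gives $y=f_2(\omega)$ if $t$ is finite. So the limit function lies in $K\cap L$, a contradiction.
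\end{proof}

Maximality does not extend to all product actions.

\begin{example}
Let $\mathbb Z$ act on $\mathbb R\times\mathbb R$ by $n\cdot(z,w)=(z+n,w+2n)$. Up to additive constants, the functions $\max\{-z,-w-C\}$ with $C\in\mathbb R$ form an open arc of the boundary. They are unbounded below on the orbits, so this arc is disjoint from $\Omega_{\mathbb Z}^{\max}$. Yet the generator acts on the arc by $C\mapsto C-1$, so the action there is properly discontinuous.
\end{example}

\end{document}
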